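\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\Eo}{\mathbb{E}_\omega}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tA}{\widetilde A}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}

\title[The inelastic Boltzmann equation without cutoff]
{Uniqueness and regularization for the inelastic homogeneous Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for inelastic collisions, with hard potentials and no angular cutoff, in dimension $d\geq2$ and for any restitution coefficient $e\in[0,1)$. The initial condition is any probability measure with finite energy. We show that there is exactly one weak solution, a question left open by Jang and Qi. Unless the initial condition is a Dirac mass, this solution is a Schwartz function at all positive times and cools according to Haff's law. Uniqueness follows from a duality argument in which the loss of energy compensates the growth of the collision rate. Smoothness is obtained by freezing the coefficients during a short time and iterating on finite differences.
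\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The inelastic Boltzmann equation}
Fix a dimension $d\geq2$ and a restitution coefficient $e\in[0,1)$, and put $\beta=(1+e)/2$. When two grains with velocities $v,v_*\in\rd$ collide, their velocities become $v'=v+z$ and $v_*'=v_*-z$, where, with $u=v-v_*$,
\[
z=z(u,\theta,\omega)=\frac\beta2\big[(\cos\theta-1)u+\sin\theta\,|u|\,\omega\big].
\]
Here $\theta\in(0,\pi]$ is the deviation angle and $\omega$ is a unit vector orthogonal to $u$. We write $\Eo$ for the uniform average over $\omega$. The velocity distribution $f_t$ of a homogeneous granular gas obeys
\begin{equation}\label{be}
\partial_tf_t=Q(f_t,f_t),
\end{equation}
where $Q$ acts on test functions through
\begin{gather*}
\lc Q(h,g),\vp\rc=\iint A_{v-v_*}\vp(v)\,h(dv_*)g(dv),\\
A_u\vp(v)=|u|^\gamma\int_0^\pi\Eo[\vp(v+z)-\vp(v)]\,b(\theta)d\theta .
\end{gather*}
The Jacobian $\sin^{d-2}\theta$ is included in $b$. With $\kappa=\beta\sin^2(\theta/2)$ and $a(\theta)=2(1-\beta)\kappa$, one has
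\begin{gather}
\Eo[z]=-\kappa u,\qquad z\cdot u=-\kappa|u|^2,\qquad |z|^2=\beta\kappa|u|^2\leq\theta^2|u|^2/4,\label{kin}\\
|v|^2+|v_*|^2-|v'|^2-|v_*'|^2=|u|^2-|u+z|^2-|z|^2=a(\theta)|u|^2.\label{loss}
\end{gather}
Thus collisions preserve momentum and dissipate energy.

\subsection*{Assumptions}
Throughout the paper, $\gamma\in(0,2]$, $\nu\in(0,2)$, and $b$ is a measurable function such that, for some $\theta_1\in(0,1]$ and $0<c<C$,
\begin{equation}\tag{\bf A}
\left\{\begin{array}{l}
c\,\theta^{-1-\nu}\ind_{\{\theta\leq\theta_1\}}\leq b(\theta)\leq C\theta^{-1-\nu}\quad\text{on }(0,\pi],\\[2pt]
\text{if }\nu\geq1,\text{ then }b\text{ is }C^1\text{ and }|b'(\theta)|\leq C\theta^{-2-\nu}\text{ on }(0,\theta_1].
\end{array}\right.
\end{equation}
The hard inverse power forces in dimension $3$ correspond to $\nu\in(0,1/2)$ and $\gamma=1-2\nu$. An important role is played by
\[
\lambda=\int_0^\pi a(\theta)b(\theta)d\theta\in(0,\infty),
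\]
which is positive because $e<1$.

\subsection*{Weak solutions}
Set $\Delta\vp=\vp(v')+\vp(v_*')-\vp(v)-\vp(v_*)$ and
\[
K\vp(v,v_*)=A_u\vp(v)+A_{-u}\vp(v_*)=|u|^\gamma\int_0^\pi\Eo[\Delta\vp]\,b(\theta)d\theta.
\]
The velocities $v',v_*'$ lie in the closed ball $B$ with diameter $[v,v_*]$. Taylor's formula and \eqref{kin} give
\begin{equation}\label{taylor}
|\Eo[\Delta\vp]|\leq C\theta^2|u|^2\sup_B|D^2\vp|,\qquad |K\vp|\leq C|u|^{2+\gamma}\sup_B|D^2\vp|.
\end{equation}
Let $m_p(f)=\int|v|^pf(dv)$, and let $\cP_2$ be the set of probability measures on $\rd$ with $m_2<\infty$.

\begin{defi}\label{ws}
A measurable family $(f_t)_{t\geq0}$ in $\cP_2$ is a weak solution of \eqref{be} if, for all $T>0$,
\begin{equation}\label{class}
\sup_{[0,T]}m_2(f_t)+\int_0^Tm_{2+\gamma}(f_t)dt<\infty,
\end{equation}
and if, for all $\vp\in C^2_c(\rd)$ and $t\geq0$,
\begin{equation}\label{wbe}
\lc f_t,\vp\rc=\lc f_0,\vp\rc+\frac12\int_0^t\iint K\vp(v,v_*)f_s(dv)f_s(dv_*)ds.
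\end{equation}
\end{defi}

By truncation and \eqref{taylor}, \eqref{wbe} extends to all $C^2$ functions with bounded Hessian. In particular $t\mapsto f_t$ is weakly continuous and the mean velocity is constant.

The integral in \eqref{class} is finite exactly when the energy dissipated during $[0,T]$ is finite. The same condition appears in the cutoff theory \cite{mmr}. It is automatic if $m_2$ is locally bounded on $[0,\infty)$ and $m_{2+\gamma}$ is locally integrable on $(0,\infty)$: write the energy balance on $[t_0,T]$ and let $t_0\to0$. By \cite[Theorem 1.4]{jq}, this covers the solutions considered by Jang and Qi.

\subsection*{A distance}
With $\lc v\rc=(1+|v|^2)^{1/2}$, let $N_0(\vp)=\sup|\vp(v)|/\lc v\rc^2$ and $N_2(\vp)=\sup|D^2\vp|$, where $|\cdot|$ is the operator norm. On $\cP_2$ we use the Zolotarev-type distance
\[
\cD(f,g)=\sup\{\lc f-g,\vp\rc:\ \vp\in C^2(\rd),\ N_0(\vp)\leq1,\ N_2(\vp)\leq1\}.
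\]
By Ascoli's theorem, $\cD$ metrizes weak convergence on every set where $m_4$ is bounded. The Schwartz space is denoted by $\cS$.

\subsection*{Main result}

\begin{thm}\label{main}
Assume {\rm({\bf A})}, and let $d\geq2$ and $e\in[0,1)$.

(i) Every $f_0\in\cP_2$ is the initial condition of exactly one weak solution. If $m_2(f_0)$ and $m_2(g_0)$ are at most $E$, the corresponding solutions satisfy
\[
\forall\,t\geq0,\qquad \cD(f_t,g_t)\leq C_E\exp(C_Et)\,\cD(f_0,g_0).
\]

(ii) If $f_0$ is not a Dirac mass, then $f_t$ has a density belonging to $\cS$ for all $t>0$.

(iii) If moreover $f_0$ is centered, Haff's law holds:
\[
\forall\,t\geq0,\qquad c\,\big(m_1(f_0)^{-\gamma}+t\big)^{-2/\gamma}\leq m_2(f_t)\leq C\big(m_2(f_0)^{-\gamma/2}+t\big)^{-2/\gamma},
\]
with $c,C$ independent of $f_0$. The rescaled densities $t^{-d/\gamma}f_t(t^{-1/\gamma}\,\cdot)$, $t\geq1$, form a bounded subset of $\cS$.

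(iv) There is a radial probability density $G\in\cS$ such that $(1+\gamma t)^{d/\gamma}G((1+\gamma t)^{1/\gamma}v)$ is a weak solution.
\end{thm}

\subsection*{Discussion about the result}
For inelastic hard spheres, where $b$ is integrable, the Cauchy theory is due to Mischler, Mouhot and Rodriguez Ricard \cite{mmr}. Self-similar solutions were built by Mischler and Mouhot \cite{mm}, who also proved Haff's law for data in some $L^p$, $p>1$. Alonso and Lods \cite{al} obtained this law for data with finite entropy.

Without cutoff, Qi proved well-posedness for Maxwell molecules \cite{q1} and existence for soft potentials \cite{q2}. The work closest to ours is that of Jang and Qi \cite{jq}. For $d=3$ and $\gamma\in(0,2]$, they construct measure solutions when $f_0$ has a moment of order larger than $2$, and they show that all moments appear. They point out in \cite[Remark 1.3]{jq} that uniqueness is unknown. Point (i) settles this question under ({\bf A}) and removes the additional moment. When $\nu<1$, its proof only uses that $0<\int\theta b(\theta)d\theta<\infty$. As far as we know, points (ii)--(iv) are also the first results on smoothing, Haff's law and cooling states for inelastic hard potentials without cutoff.

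It is instructive to compare with the elastic equation. There, the uniqueness results for non-cutoff hard potentials in \cite{dm,fm,h} are restricted to $\nu<1$. They require, respectively, weighted $W^{1,1}$ regularity, an exponential moment, or a polynomial moment of large order. Point (i) needs finite energy only, and it allows all $\nu\in(0,2)$.

Elastic smoothing from measure data was studied by Bally and Fournier \cite{bf} in dimension $2$, and by Fournier \cite{f} and Morimoto, Wang and Yang \cite{mwy} in dimension $3$. Much of the elastic regularity theory rests on the $H$-theorem, see \cite{advw}, which is lost when $e<1$. Our proof makes no use of entropy. The hypothesis in (ii) is necessary, because Dirac masses do not move.

Our results have three limitations. The proof of (i) needs $\lambda>0$ and says nothing about $e=1$. When $\nu\geq1$, it uses the bound on $b'$, which is not needed for existence. Finally, we do not prove that the profile $G$ is unique or attractive. This is the Ernst--Brito problem, for which we refer to \cite{mm2,abclt}.

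\subsection*{Discussion about the method}
For uniqueness, we differentiate $K\vp$ twice with respect to $v$. Collisions at neighboring velocities are matched by a similarity, in the manner of Tanaka \cite{t}; see Bolley and Carrillo \cite{bc} for the inelastic Maxwell case. By \eqref{loss}, the terms containing $D^2\vp$ then produce a gain of size $\lambda|u|^\gamma$. The other terms are also of size $|u|^\gamma$. The main observation is that they involve fewer derivatives of $\vp$, so that the gain absorbs them once $N_0$ is given a large weight in the norm. When $\nu\geq1$, we first hide the rate $|u|^\gamma$ in the small angles, by the substitution of Fournier and Gu\'erin \cite{fg}. Negative Povzner terms were already used to absorb errors in \cite{fh,h}, for moments of order larger than $2$.

For regularity, we play the smoothing effect of an approximate dynamics against the approximation error, and we reinject the regularity so gained. A scheme of this type was applied to the elastic equation in \cite{bf}. Our approximation freezes the coefficients during a short time, an idea of Fournier and Printems \cite{fp} developed in \cite{dr,f}. One step gives only a small fraction of a derivative. We therefore carry it out for signed measures and with a source term. Since $Q$ commutes with translations, it then applies to finite differences of any order, and each step gains the same amount.

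\subsection*{Plan of the paper}
Section \ref{mom} contains the moment estimates, including Haff's law. Stability is established in Section \ref{stab} and regularity in Section \ref{reg}. Theorem \ref{main} is deduced in Section \ref{concl}. A geometric lemma and the construction of solutions are postponed to the appendix.

\subsection*{Notation}
The constants $c,C>0$ vary from one line to the next. Unless stated otherwise, they depend only on $d,e,\gamma,\nu,b$ and on their subscripts. For a signed measure $g$, we put $\|g\|_p=\int\lc v\rc^p|g|(dv)$. We write $m_p(t)$ for $m_p(f_t)$.

Weak solutions are preserved by translations and by orthogonal maps. They are also preserved by scaling: if $V_t$ has law $f_t$ and $k>0$, then
\begin{equation}\label{scal}
\text{the laws of }kV_{k^\gamma t},\ t\geq0,\text{ form a weak solution.}
\end{equation}

\section{Moments and cooling}\label{mom}

This section is concerned with the following bounds.

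\begin{prop}\label{moments}
Let $(f_t)_{t\geq0}$ be a centered weak solution, and let $0\leq s\leq t$.

(i) We have $m_2'\leq-(\lambda/2)m_{2+\gamma}$ a.e. Hence
\[
\int_0^\infty m_{2+\gamma}\leq\frac{2m_2(0)}\lambda,\qquad m_2(t)\leq\big(m_2(0)^{-\gamma/2}+\gamma\lambda t/4\big)^{-2/\gamma}.
\]

(ii) For $p\geq4$, we have $m_p(t)\leq C_pt^{-p/\gamma}$ and
\[
m_p(t)+c_p\int_s^tm_p^{1+\gamma/p}\leq m_p(s)+C_p\int_s^tm_2^{(p+\gamma)/2}.
\]

(iii) There are $\eta_0\in(0,\gamma)$ and $p_0\geq4$, independent of the solution, such that
\[
m_1(t)\geq m_1(s)-C\int_s^tm_1^{1+\eta_0}m_{p_0}^{(\gamma-\eta_0)/p_0}.
\]
If $f_0$ is not the Dirac mass at $0$, then $m_1(t)\geq c\,(m_1(0)^{-\gamma}+t)^{-1/\gamma}$.
\end{prop}

\begin{proof}
We proceed in four steps.

\step1 By \eqref{loss} and \eqref{wbe}, $m_2'=-\frac\lambda2\iint|u|^{2+\gamma}f_t(dv)f_t(dv_*)$. Since $f_t$ is centered, Jensen's inequality bounds the double integral from below by $m_{2+\gamma}\geq m_2^{1+\gamma/2}$. This gives (i).

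\step2 Fix $p=2k\geq4$ and $n>0$. Let $\vp(v)=F(|v|^2)$, where $F(x)=x^k(1+x/n)^{1-k}$. This test function has a bounded Hessian. We claim that, for some $\epsilon\in(0,1)$ and whenever $0<|v|$ and $|v_*|\leq|v|$,
\begin{equation}\label{pov}
K\vp\leq|v|^\gamma\vp(v)\Big[-c\,\ind_{\{|v_*|^2\leq\epsilon|v|^2\}}+C_p\frac{|v_*|^2}{|v|^2\wedge n}\Big].
\end{equation}
The function $F$ is increasing, $F(0)=0$, and $F''(x)=k(k-1)x^{k-2}(1+x/n)^{-k-1}\geq0$. In particular $x\sup_{[0,2x]}F''\leq C_pF(x)/(x\wedge n)$.

Put $x=|v|^2$, $y=|v_*|^2$, $\bar x=\Eo|v'|^2$ and $\bar y=\Eo|v_*'|^2$. By \eqref{kin},
\[
\bar x=x-\kappa(x-y)-\tfrac12a(\theta)|u|^2,\qquad\bar y=y+\kappa(x-y)-\tfrac12a(\theta)|u|^2.
\]
As $v\cdot\omega=v_*\cdot\omega$, we also have $|v'|^2-\bar x=\bar y-|v_*'|^2=\beta\sin\theta\,|u|\,v_*\cdot\omega$, which is at most $2\theta\sqrt{xy}$ in absolute value. Since $|v'|^2$ and $|v_*'|^2$ lie in $[0,2x]$, Taylor's formula yields
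\[
\Eo[\Delta\vp]\leq F(\bar x)+F(\bar y)-F(x)-F(y)+C_p\theta^2F(x)\frac y{x\wedge n}.
\]
Monotonicity and convexity show that $F(\bar x)+F(\bar y)\leq F(x)+F(y)$ for all $\theta$.

Now let $\epsilon=a(\theta_1/2)/8$, and suppose that $\theta\in[\theta_1/2,\theta_1]$ and $y\leq\epsilon x$. Then $|u|^2\geq x/4$, so that $\bar x+\bar y\leq(1-\epsilon)x$. By convexity again, $F(\bar x)+F(\bar y)\leq F(\bar x+\bar y)\leq(1-\epsilon)F(x)$. Integrating against $|u|^\gamma b(\theta)d\theta$ proves \eqref{pov}.

\step3 Put $Y(t)=\lc f_t,\vp\rc$. By \eqref{pov} and the symmetry of $K\vp$,
\[
Y'\leq\int|v|^\gamma\vp(v)\Big[-c\,f_t\big(\{|v_*|^2\leq\epsilon|v|^2\}\big)+C_p\frac{m_2}{|v|^2\wedge n}\Big]f_t(dv).
\]
By Markov's inequality, the bracket is at most $-c/2$ as soon as $|v|^2\wedge n\geq M_pm_2$, for a large constant $M_p$. Take $n\geq M_pm_2(0)$. On $\{|v|^2<M_pm_2\}$ we use $\vp\leq|v|^p$, and we find
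\[
Y'\leq C_pm_2^{(p+\gamma)/2}-c\lc f_t,|v|^\gamma\vp\rc\leq C_pm_2^{(p+\gamma)/2}-cY^{1+\gamma/p}.
\]
The last inequality follows from $|v|^\gamma\geq\vp^{\gamma/p}$ and Jensen's inequality. Working on $[t/2,t]$ and using (i), we get $Y(t)\leq C_p(m_2(t/2)^{p/2}+t^{-p/\gamma})\leq C_pt^{-p/\gamma}$. Point (ii) follows by monotone convergence as $n\to\infty$.

\step4 For $\sigma>0$, the function $\vp=(\sigma+|v|^2)^{1/2}$ is convex and has a bounded Hessian. By Jensen's inequality and \eqref{kin},
\[
\Eo[\Delta\vp]\geq\vp(v-\kappa u)+\vp(v_*+\kappa u)-\vp(v)-\vp(v_*).
\]
The right side is bounded by $2\kappa|u|$ in absolute value. As $\sigma\to0$, it tends to $-J$, where $J=|v|+|v_*|-|v-\kappa u|-|v_*+\kappa u|$. The triangle inequality gives $J\leq|v|+|v_*|-|v+v_*|$. Thus, if $|v_*|\leq|v|$,
\[
|u|^\gamma\int_0^\pi Jb(\theta)d\theta\leq C|v|^\gamma\int_0^\infty\min(\theta^2|v|,|v_*|)\frac{d\theta}{\theta^{1+\nu}}\leq C|v|^{\gamma+\nu/2}|v_*|^{1-\nu/2}.
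\]
By dominated convergence, $m_1(t)\geq m_1(s)-C\int_s^tm_{\gamma+\nu/2}\,m_{1-\nu/2}$.

Choose $\eta_0\in(0,\gamma)$ such that $\vartheta=\nu/2+\eta_0<1$, and let $p_0=\max(4,\frac{\gamma-\eta_0}{1-\vartheta})$. H\"older's inequality gives $m_{\gamma+\nu/2}\leq m_1^\vartheta m_{p_0}^{(\gamma-\eta_0)/p_0}$ and $m_{1-\nu/2}\leq m_1^{1-\nu/2}$. This proves the first claim of (iii).

By (ii), $m_{p_0}^{(\gamma-\eta_0)/p_0}\leq Ct^{\eta_0/\gamma-1}$. Since $m_1$ is continuous, we can integrate the inequality. We obtain $m_1(t)^{-\eta_0}\leq m_1(0)^{-\eta_0}+Ct^{\eta_0/\gamma}$, which is the second claim.
\end{proof}

\section{Stability}\label{stab}

Uniqueness will be a consequence of the next estimate.

\begin{prop}\label{stability}
For any two weak solutions and any $t\geq0$,
\[
\cD(f_t,g_t)\leq C\exp\Big(C\int_0^t\|f_s+g_s\|_{2+\gamma}\,ds\Big)\cD(f_0,g_0).
\]
\end{prop}

It rests on a dissipativity property of some truncations of $K$.

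\begin{lem}\label{dissip}
There are $\eps\in(0,1)$, $C>0$, linear operators $K_n$ and numbers $\Lambda_n>0$, $n\geq1$, with the following properties. Set $\|\vp\|=\max(\eps^{-2}N_0(\vp),N_2(\vp))$, and let $\vp\in C^2(\rd)$ with $\|\vp\|\leq1$.

(i) We have $|(K-K_n)\vp|\leq\chi_n(u)|u|^{2+\gamma}$, where the functions $\chi_n$ do not depend on $\vp$, are uniformly bounded, and tend to $0$ pointwise.

(ii) For all $v_*\in\rd$, the function $K_n\vp(\cdot,v_*)$ is $C^2$, and
\[
\|K_n\vp(\cdot,v_*)+\Lambda_n\vp\|\leq\Lambda_n+C\lc v_*\rc^{2+\gamma}.
\]
\end{lem}

\begin{proof}
The number $\eps$ and an angle $\theta_0\in(0,\theta_1)$ will be fixed in Step 4. Until then, $C$ depends on neither of them. It never depends on $n$.

\step1 We define $K_n$. Let $\rho=\rho_n(u)=|u|^\gamma(1+|u|^2/n^2)^{-\gamma/2}$. Then $\rho\leq(|u|\wedge n)^\gamma$ and $|D^j\rho|\leq C\rho|u|^{-j}$ for $j=1,2$. Let $H(\theta)=\int_\theta^{\theta_0}b$, and put
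\[
\theta_n(u)=\theta_0/n\quad\text{if }\nu<1,\qquad\theta_n(u)=H^{-1}(n/\rho)\quad\text{if }\nu\geq1.
\]
We set $K_n\vp=0$ if $u=0$, and otherwise
\[
K_n\vp=\rho\int_{\theta_n(u)}^\pi\Eo[\Delta\vp]\,b(\theta)d\theta,\qquad\Lambda(u)=\rho\int_{\theta_n(u)}^\pi b(\theta)d\theta.
\]
The number $\Lambda_n=\sup_u\Lambda(u)$ is finite. For fixed $u\neq0$, we have $\rho_n(u)\to|u|^\gamma$ and $\theta_n(u)\to0$. Hence (i) follows from \eqref{taylor}.

Locally on $\{u\neq0\}$, the vectors $\omega$ can be parametrized smoothly in $u$, so that $K_n\vp(\cdot,v_*)$ is $C^2$ there. To compute its Hessian, fix $u\neq0$ and a unit vector $\xi$, and move $v$ along $v+r\xi$. Dots denote derivatives at $r=0$. By Lemma \ref{simil}, we may represent the jump as $z_r=S_{r\xi}\,z(u,\theta,\omega)$, where $S_{r\xi}u=u+r\xi$, $|\dot S|\leq|u|^{-1}$ and $|\ddot S|\leq|u|^{-2}$. Let $F(r)$ be the corresponding value of $\Delta\vp$, and write $D^2\vp[\xi]$ for $\xi\cdot D^2\vp\,\xi$. Then
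\begin{align}
\dot F&=(\nabla\vp(v')-\nabla\vp(v))\cdot\xi+(\nabla\vp(v')-\nabla\vp(v_*'))\cdot\dot z,\nonumber\\
\ddot F&=-D^2\vp(v)[\xi]+D^2\vp(v')[\xi+\dot z]+D^2\vp(v_*')[\dot z]+(\nabla\vp(v')-\nabla\vp(v_*'))\cdot\ddot z.\label{dd}
\end{align}

\step2 We consider a fixed angle $\theta$. Since $\xi+\dot z=\dot S(u+z)$ and $\dot z=\dot Sz$, \eqref{loss} gives $|\xi+\dot z|^2+|\dot z|^2\leq1-a(\theta)$. Moreover $|\dot z|\leq\theta$ and $|\ddot z|\leq\theta/|u|$. Therefore
\begin{equation}\label{fixed}
\Big|\frac{d^2}{dr^2}(\rho F)\Big|_{r=0}+\rho D^2\vp(v)[\xi]\Big|\leq\rho\big(1-a(\theta)+CR\big),
\end{equation}
where
\[
R=\theta\,\frac{|\nabla\vp(v')-\nabla\vp(v_*')|}{|u|}+\frac{|\dot F|}{|u|}+\frac{|F|}{|u|^2}.
\]
We bound $R$ in two ways. Using only $N_2(\vp)\leq1$, we get
\begin{equation}\label{R1}
R\leq C\theta.
\end{equation}
Suppose next that $|u|\geq\lc v_*\rc$. Each $w\in\{v,v_*,v',v_*'\}$ then satisfies $\lc w\rc\leq2|u|$. Hence $|\vp|\leq9\eps^2|u|^2$ on the ball with center $w$ and radius $\eps|u|$. Taylor's formula on this ball gives $|\nabla\vp(w)|\leq C\eps|u|$. Thus
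\begin{equation}\label{R2}
R\leq C\eps\qquad\text{if }|u|\geq\lc v_*\rc.
\end{equation}

\step3 When $\nu\geq1$, the bound \eqref{R1} is not integrable near $0$, and we treat the angles $\theta<\theta_0$ differently. Their contribution to $K_n\vp$ equals
\[
\int_0^n\Eo[\Delta\vp]\big|_{\theta=H^{-1}(y/\rho)}\,dy.
\]
The rate is now constant, but $\theta$ depends on $r$. We have $d\theta/d\log\rho=H(\theta)/b(\theta)$. By ({\bf A}), $H/b\leq C\theta$ and $|(H/b)'|\leq1+H|b'|/b^2\leq C$. Hence $|\dot\theta|\leq C\theta/|u|$ and $|\ddot\theta|\leq C\theta/|u|^2$.

Now $z_r=S_{r\xi}z(u,\theta_r,\omega)$ and $\Eo[z_r]=-\beta\sin^2(\theta_r/2)(u+r\xi)$. It follows that
\[
|\dot z|+|u||\ddot z|\leq C\theta,\qquad|\Eo[\dot z]|+|u||\Eo[\ddot z]|\leq C\theta^2.
\]
Formula \eqref{dd} remains valid, and $\Eo[|\xi+\dot z|^2+|\dot z|^2]\leq1+C\theta^2$. Replacing $v',v_*'$ by $v,v_*$ in the last term of \eqref{dd} costs $C\theta^2$. After this replacement, its average is at most $|u||\Eo[\ddot z]|\leq C\theta^2$ in absolute value. Consequently
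\begin{equation}\label{moving}
\big|\Eo[\ddot F]+D^2\vp(v)[\xi]\big|\leq1+C\theta^2.
\end{equation}
Note that $\int_0^n\theta^2dy\leq\rho\int_0^{\theta_0}\theta^2b(\theta)d\theta$.

\step4 Let $j=1$ if $\nu<1$, and $j=2$ otherwise. We integrate \eqref{fixed} over $\theta\geq\theta_0$. For $\theta<\theta_0$, we use \eqref{fixed} and \eqref{R1} if $\nu<1$, and \eqref{moving} if $\nu\geq1$. This gives
\[
\big|\partial_\xi^2K_n\vp+\Lambda(u)D^2\vp(v)[\xi]\big|\leq\Lambda(u)+\rho\Big(-\int_{\theta_0}^\pi ab+C\int_0^{\theta_0}\theta^jb+C\int_{\theta_0}^\pi\Eo[R]\,b\Big).
\]
Choose $\theta_0$ so small that $\int_{\theta_0}^\pi ab\geq\lambda/2$ and that the second term in the parentheses is at most $\lambda/4$. By \eqref{R2}, we can then choose $\eps$ so that the third term is at most $\lambda/4$ whenever $|u|\geq\lc v_*\rc$. For such $u$, the sum in the parentheses is nonpositive. For the other $u$, it is bounded by a constant, thanks to \eqref{R1}, and $\rho\leq\lc v_*\rc^\gamma$. Since $\Lambda(u)\leq\Lambda_n$, we conclude that, for $u\neq0$,
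\begin{equation}\label{top}
\big|D^2_v(K_n\vp+\Lambda_n\vp)\big|\leq\Lambda_n+C\lc v_*\rc^\gamma.
\end{equation}

As $v\to v_*$, we have $K_n\vp=O(|u|^{2+\gamma})$, and $D_v^2K_n\vp\to0$. Indeed, the angles treated in Step 2 contribute $O(\rho)$ to the Hessian. For those of Step 3, $\theta=H^{-1}(y/\rho)\to0$ for each $y>0$, so that $\ddot F\to0$ boundedly, by \eqref{dd} and the continuity of $D^2\vp$. Hence $K_n\vp(\cdot,v_*)$ is $C^2$ on $\rd$, and \eqref{top} holds everywhere.

\step5 It remains to estimate $N_0$. By \eqref{taylor}, we can fix $\theta_2\in(0,\theta_0)$ such that the angles $\theta<\theta_2$ contribute at most $\eps^2\lambda\rho|u|^2/2$ to $|K_n\vp|$. For the other angles, \eqref{loss} gives
\[
|\Delta\vp+\vp(v)|\leq\eps^2\big(\lc v'\rc^2+\lc v_*'\rc^2+\lc v_*\rc^2\big)=\eps^2\big(\lc v\rc^2+2\lc v_*\rc^2-a(\theta)|u|^2\big).
\]
These angles include $[\theta_0,\pi]$. Thus the term $-\eps^2a(\theta)|u|^2$ contributes at most $-\eps^2\lambda\rho|u|^2/2$, which compensates the small angles. Their total rate $\Lambda'$ satisfies $\Lambda'\leq\Lambda_n$ and $\Lambda'\leq C|u|^\gamma$. Since $\gamma\leq2$,
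\begin{align*}
|K_n\vp+\Lambda_n\vp(v)|&\leq\eps^2\big[(\Lambda_n-\Lambda')\lc v\rc^2+\Lambda'(\lc v\rc^2+2\lc v_*\rc^2)\big]\\
&\leq\eps^2\lc v\rc^2\big(\Lambda_n+C\lc v_*\rc^{2+\gamma}\big).
\end{align*}
Together with \eqref{top}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
Put $h_t=f_t-g_t$, $\bar f_t=(f_t+g_t)/2$ and $X(t)=\sup\{\lc h_t,\vp\rc:\|\vp\|\leq1\}$. The function $X$ is lower semicontinuous, locally bounded, and comparable to $\cD(f_t,g_t)$. Let $\|\vp\|\leq1$. As $K\vp$ is symmetric, for a.e. $t$,
\[
\frac d{dt}\lc h_t,\vp\rc=\iint K\vp(v,v_*)h_t(dv)\bar f_t(dv_*).
\]
Write $K=(K_n+\Lambda_n)-\Lambda_n+(K-K_n)$. Lemma \ref{dissip} yields
\[
\frac d{dt}\lc h_t,\vp\rc+\Lambda_n\lc h_t,\vp\rc\leq(\Lambda_n+k(t))X(t)+r_n(t),
\]
where $k(t)=C\|\bar f_t\|_{2+\gamma}$ and $r_n(t)=2\iint\chi_n(u)|u|^{2+\gamma}\bar f_t(dv)\bar f_t(dv_*)$.

We multiply by $\exp(\Lambda_nt)$, integrate in time, and take the supremum over $\vp$. Gronwall's lemma, applied to $\exp(\Lambda_nt)X(t)$, gives
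\[
X(t)\leq\exp\Big(\int_0^tk\Big)\Big(X(0)+\int_0^tr_n\Big).
\]
By \eqref{class} and dominated convergence, $\int_0^tr_n\to0$ as $n\to\infty$.
\end{proof}

\section{Regularization}\label{reg}

We now turn to smoothness, which we prove uniformly with respect to the initial condition. Recall that solutions exist, see Lemma \ref{exist}.

\begin{prop}\label{smooth}
Let $\cK\subset\cP_2$ be a $\cD$-compact set of centered measures, none of which is a Dirac mass, and let $0<t_0<T$. The measures $f_t$, for $f_0\in\cK$ and $t\in[t_0,T]$, have densities that form a bounded subset of $\cS$.
\end{prop}

In this section, constants may also depend on $\cK$, $t_0$ and $T$. By Proposition \ref{moments}, all the moments of $f_t$ are bounded on $[t_0,T]$. We set
\[
\alpha_0=\min\Big(\frac\gamma2,\frac\nu{10},\frac{2-\nu}{10}\Big).
\]

\subsection{Non-degeneracy}
Small jumps are almost orthogonal to the relative velocity. We therefore need to know that $f_t$ does not concentrate near a line.

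\begin{lem}\label{line}
There is $\rho_0>0$ such that, for all $f_0\in\cK$, all $t\in[t_0,T]$ and all lines $L\subset\rd$,
\[
f_t\big(\{v:\ |v|\leq1/\rho_0,\ \operatorname{dist}(v,L)\geq\rho_0\}\big)\geq\rho_0.
\]
\end{lem}

\begin{proof}
For a unit vector $n$, let $P$ be the orthogonal projection on $n^\perp$, and let $\Gamma(t)=\int|Pv|^2f_t(dv)$. This function is nonnegative, and it is $C^1$ on $(0,\infty)$.

Suppose that $\Gamma(t)=0$ for some $t>0$. Then $f_t$ is carried by $\mathbb Rn$, and \eqref{wbe} gives
\[
\Gamma'(t)=\frac{\beta^2}4\int_0^\pi\sin^2\theta\,b(\theta)d\theta\iint|u|^{2+\gamma}f_t(dv)f_t(dv_*).
\]
This is positive, because $f_t$ is not a Dirac mass by Proposition \ref{moments}-(iii). But $t$ is an interior minimum of $\Gamma$, a contradiction. Hence $\Gamma(t)>0$. By Propositions \ref{moments}-(i) and \ref{stability}, $\Gamma$ is continuous in $(f_0,t,n)$. By compactness, $\Gamma\geq c$ on $[t_0,T]$, uniformly in $f_0$ and $n$.

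Let $L=x+\mathbb Rn$ and $D(v)=|P(v-x)|$. Then $\lc f_t,D^2\rc=\Gamma(t)+|Px|^2\geq c$, and
\[
\lc f_t,D^4\rc\leq8(m_4(t)+|Px|^4)\leq C\lc f_t,D^2\rc^2.
\]
The Paley--Zygmund inequality shows that $f_t(D^2\geq c/2)\geq1/(4C)$. Large velocities are removed by Markov's inequality.
\end{proof}

\subsection{Freezing the coefficients}
Fix a small scale $r\in(0,1)$. Put $\ell=r^{1/2}$ and $\Theta=[r^{11/10},r^{9/10}]$. Let $\tA_u$ be defined like $A_u$, with $\theta$ restricted to $\Theta$. Take a smooth partition of unity $\chi_j=\chi(\cdot/\ell-j)$, $j\in\mathbb Z^d$, with $\chi$ nonnegative and compactly supported, and put $x_j=\ell j$.

If $|w|+r|\nabla w|+r^2|D^2w|\leq C$, Taylor's formula and \eqref{kin} give
\begin{equation}\label{incr}
|\Eo[w(v+z)-w(v)]|\leq C\min(1,\theta^2\lc u\rc^2r^{-2}).
\end{equation}
The integral of the right side against $b(\theta)d\theta$ is at most $C\lc u\rc^\nu r^{-\nu}$. In particular
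\begin{equation}\label{size}
|\tA_uw|\leq C\lc u\rc^4r^{-\nu}.
\end{equation}

\begin{lem}\label{freeze}
Let $(w^j)_{j\in\mathbb Z^d}$ satisfy $|w^j|+r|\nabla w^j|+r^2|D^2w^j|\leq C$, and let $\vp=\sum_j\chi_jw^j$. Then, for all $v,v_*\in\rd$,
\[
\Big|A_{v-v_*}\vp(v)-\sum_j\chi_j(v)\tA_{x_j-v_*}w^j(v)\Big|\leq C\lc v-v_*\rc^4r^{\alpha_0-\nu}.
\]
\end{lem}

\begin{proof}
Put $u=v-v_*$. Since $\ell\geq r$, the function $\vp$ also satisfies \eqref{incr}. Integrating over $\theta\notin\Theta$, we get
\[
|A_u\vp-\tA_u\vp|\leq C\lc u\rc^4\big(r^{-\nu+(2-\nu)/10}+r^{-\nu+\nu/10}\big).
\]

Next, $\int_\Theta b\leq Cr^{-\nu-1/5}$, and $|z|\leq r^{9/10}|u|$ for $\theta\in\Theta$. Since $|\sum_j(\chi_j(v+z)-\chi_j(v))w^j(v+z)|\leq C|z|/\ell$, we find
\[
\Big|\tA_u\vp(v)-\sum_j\chi_j(v)\tA_uw^j(v)\Big|\leq C\lc u\rc^3r^{-\nu+1/5}.
\]

Finally, if $\chi_j(v)\neq0$, then $\tilde u=x_j-v_*$ satisfies $|u-\tilde u|\leq C\ell$. In $\tA_uw^j$, we first replace $|u|^\gamma$ by $|\tilde u|^\gamma$. By \eqref{incr}, this costs at most $C\lc u\rc^3\ell^{\gamma\wedge1}r^{-\nu}$. We then replace $z(u,\theta,\cdot)$ by $z(\tilde u,\theta,\cdot)$. By Lemma \ref{simil}, these jumps can be coupled at distance at most $C\theta\ell$, so this costs at most
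\[
C\lc u\rc^2\,r^{-\nu-1/5}\,r^{9/10}\,\ell\,r^{-1}=C\lc u\rc^2r^{-\nu+1/5}.
\]
All these errors are bounded by $C\lc u\rc^4r^{\alpha_0-\nu}$.
\end{proof}

Choose an even function $\Phi\in\cS$ whose Fourier transform equals $1$ on $\{|\xi|\leq1\}$ and vanishes on $\{|\xi|\geq2\}$. Write $\Phi_r=r^{-d}\Phi(\cdot/r)$, and similarly for other functions. Put $q=\Phi-\Phi_2$. Then $\widehat q$ is supported in $\{1/2\leq|\xi|\leq2\}$. In particular $q=\operatorname{div}\mathbf q$ for some Schwartz vector field $\mathbf q$.

For $x\in\rd$, define the finite measure $n^x_s$ by
\[
\int f_s(dv_*)\tA_{x-v_*}w(v)=\int(w(v+y)-w(v))\,n_s^x(dy).
\]
For $t_0\leq s\leq t\leq T$, let $\mu^x_{s,t}$ be the compound Poisson law with intensity $\int_s^tn^x_{s'}ds'$, and let $P^x_{s,t}w=\int w(\cdot+y)\mu^x_{s,t}(dy)$. This operator commutes with derivatives and contracts the supremum norm. Moreover,
\begin{equation}\label{back}
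\partial_sP^x_{s,t}w=-\int f_s(dv_*)\tA_{x-v_*}P^x_{s,t}w.
\end{equation}

\begin{lem}\label{decay}
Let $\eta\in(0,\nu)$. If $r$ is small enough, $|x|\leq r^{-1/20}$ and $t-s=r^{\nu-\eta}$, then $\|P^x_{s,t}q_r\|_{L^1}\leq C_\eta r$.
\end{lem}

\begin{proof}
Let $|\xi|\in[1/(2r),2/r]$. Consider $v_*$ in the set of Lemma \ref{line}, for the line $L=x+\mathbb R\xi$. Put $u=x-v_*$ and $D=\operatorname{dist}(v_*,L)$. Then $|u|\geq D$ and $\rho_0\leq D\leq r^{-1/20}+1/\rho_0$.

Set $\theta_*=1/(D|\xi|)$. For $r$ small, $[\theta_*/2,\theta_*]\subset\Theta\cap(0,\theta_1]$. For $\theta$ in this interval and for some unit vector $n\perp u$,
\[
z\cdot\xi=-\kappa\,u\cdot\xi+B\,\omega\cdot n,\qquad B=\frac\beta2D|\xi|\sin\theta\in[c,1].
\]
As $\omega$ and $-\omega$ have the same law, $\Eo[\cos(z\cdot\xi)]\leq\Eo[\cos(B\,\omega\cdot n)]\leq1-c$. Integrating in $\theta$ and $v_*$, we get, for all $s'\in[t_0,T]$,
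\[
\int(1-\cos(y\cdot\xi))\,n^x_{s'}(dy)\geq cr^{-\nu}.
\]
Thus $|\widehat{\mu^x_{s,t}}|\leq\exp(-cr^{-\eta})$ on the support of $\widehat{q_r}$. By Plancherel's identity, $W=P^x_{s,t}q_r$ satisfies $\|W\|_{L^2}\leq Cr^{-d/2}\exp(-cr^{-\eta})$. On the other hand,
\[
\int|y||W(y)|dy\leq Cr+C\int|y|\mu^x_{s,t}(dy)\leq Cr+C\lc x\rc^3\int_\Theta\theta b(\theta)d\theta\leq Cr^{-2}.
\]
We conclude by using the first bound on $\{|y|\leq r^{-3}\}$ and the second one on its complement.
\end{proof}

\subsection{A linear estimate}
Let $\tau_y$ denote the translation of measures by $y$, and let $\delta_y=\tau_y-\mathrm{Id}$. The next lemma holds for any of the solutions $(f_t)$ under consideration.

\begin{lem}\label{linear}
Let $\alpha\in(0,\alpha_0)$. Let $g_t$, $h^i_t$ and $k^i_t$, $1\leq i\leq N$, be signed measures, weakly continuous in $t\in[t_0,T]$, such that
\[
\partial_tg_t=Q(f_t,g_t)+\sum_{i=1}^NQ(h^i_t,k^i_t)
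\]
when tested against $C^2_b$ functions. Assume that, for all $t$, $i$, $p$ and all $|y|\leq1$,
\[
\|g_t\|_p+\|h^i_t\|_p+\|k^i_t\|_p\leq M_p,\qquad\|\delta_yk^i_t\|_4\leq M|y|^\alpha.
\]
Then, for all $\alpha'\in(0,\alpha)$, $p\geq0$ and $t_1\in(t_0,T)$,
\[
\forall\,|y|\leq1,\qquad\sup_{[t_1,T]}\|\delta_yg_t\|_p\leq C|y|^{\alpha'}.
\]
The constant depends on $g,h^i,k^i$ only through $N$, $M$ and the sequence $(M_p)$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,\alpha-\alpha')$, $t\in[t_1,T]$ and a measurable function $\psi$ with $|\psi|\leq1$. Take $r$ small enough for Lemma \ref{decay} to apply and for $s_0=t-r^{\nu-\eta}$ to be at least $t_0$. For $s\in[s_0,t]$, set
\[
w^j_s=P^{x_j}_{s,t}(q_r*\psi),\qquad\mathbf w^j_s=P^{x_j}_{s,t}(\mathbf q_r*\psi),\qquad\vp_s=\sum_j\chi_jw^j_s.
\]
Then $\vp_t=q_r*\psi$ and $w^j_s=r\operatorname{div}\mathbf w^j_s$. The derivatives of order $m$ of $w^j_s$ and $\mathbf w^j_s$ are bounded by $C_mr^{-m}$.

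The function $\vp_s$ is bounded in $C^2$, and $\partial_s\vp_s$ is continuous with polynomial growth. We may thus use it as a time-dependent test function:
\[
\lc g_t,q_r*\psi\rc=\lc g_{s_0},\vp_{s_0}\rc+\int_{s_0}^t\Big(\lc g_s,\partial_s\vp_s\rc+\lc Q(f_s,g_s),\vp_s\rc+\sum_i\lc Q(h^i_s,k^i_s),\vp_s\rc\Big)ds.
\]

\step1 By Lemma \ref{decay}, $|\vp_{s_0}|\leq Cr$ on $\{|v|\leq r^{-1/20}/2\}$, and $\vp_{s_0}$ is bounded everywhere. Since $\|g_{s_0}\|_{20}\leq M_{20}$, we get $|\lc g_{s_0},\vp_{s_0}\rc|\leq Cr$. By \eqref{back} and Lemma \ref{freeze},
\[
|\lc g_s,\partial_s\vp_s\rc+\lc Q(f_s,g_s),\vp_s\rc|\leq Cr^{\alpha_0-\nu}.
\]

\step2 We show that $|\lc Q(h,k),\vp_s\rc|\leq Cr^{\alpha-\nu}$ for $h=h^i_s$ and $k=k^i_s$. For fixed $v_*$, let $Y=\sum_j\chi_j\tA_{x_j-v_*}\mathbf w^j_s$. By \eqref{size}, $|Y|+r|\nabla Y|\leq C\lc v-v_*\rc^4r^{-\nu}$. Moreover,
\[
\sum_j\chi_j\tA_{x_j-v_*}w^j_s=r\operatorname{div}Y-r\sum_j\nabla\chi_j\cdot\tA_{x_j-v_*}\mathbf w^j_s,
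\]
and the last term is bounded by $C\lc v-v_*\rc^4r^{1/2-\nu}$. With Lemma \ref{freeze}, this gives
\[
|A_{v-v_*}\vp_s(v)-r\operatorname{div}Y(v)|\leq C\lc v\rc^4\lc v_*\rc^4r^{\alpha_0-\nu}.
\]
Let $J$ be a smooth probability density supported in the unit ball. Since $\int\nabla J=0$, the assumption on $\delta_yk$ implies $\|k-J_r*k\|_4+r\|\nabla(J_r*k)\|_4\leq Cr^\alpha$. Therefore
\[
|\lc k,r\operatorname{div}Y\rc|\leq|\lc k-J_r*k,r\operatorname{div}Y\rc|+r|\lc\nabla(J_r*k),Y\rc|\leq C\lc v_*\rc^4r^{\alpha-\nu}.
\]
The claim follows by integrating against $|h|(dv_*)$.

\step3 As $t-s_0=r^{\nu-\eta}$ and $\psi$ is arbitrary, we have proved that
\[
\|q_r*g_t\|_{L^1}\leq Cr^{\alpha-\eta}
\]
for $r$ small. Up to increasing $C$, this holds for all $r\leq1$. Since $q_r=\Phi_{r/2}*q_r$, we deduce that $\|\delta_y(q_r*g_t)\|_{L^1}\leq C\min(1,|y|/r)\,r^{\alpha-\eta}$. Summing along the decomposition $g_t=\Phi_2*g_t+\sum_{m\geq0}q_{2^{-m}}*g_t$ gives $\|\delta_yg_t\|_0\leq C|y|^{\alpha-\eta}$.

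Finally, $\|\delta_yg_t\|_p\leq\|\delta_yg_t\|_0^{1-\vartheta}\|\delta_yg_t\|_{p/\vartheta}^\vartheta$ by H\"older's inequality. It suffices to take $\vartheta>0$ such that $(1-\vartheta)(\alpha-\eta)\geq\alpha'$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{smooth}]
We prove the following statement by induction on $n\geq0$. For all $\alpha\in(0,\alpha_0)$, $p\geq0$ and $t_0\in(0,T)$, there is $C$ such that, for all $f_0\in\cK$ and all nonzero $y_1,\dots,y_n$ in the unit ball,
\begin{equation}\label{ind}
\sup_{[t_0,T]}\|\delta_{y_1}\cdots\delta_{y_n}f_t\|_p\leq C\prod_{i=1}^n|y_i|^\alpha.
\end{equation}
For $n=0$, this is Proposition \ref{moments}-(ii). Assume that the statement holds up to rank $n$, and fix $\alpha<\alpha_0$.

For $I\subset\{1,\dots,n\}$, put $\tau_I=\prod_{i\in I}\tau_{y_i}$ and $D_I=\prod_{i\in I}|y_i|^{-\alpha}\delta_{y_i}$. Since $\tau_yQ(h,g)=Q(\tau_yh,\tau_yg)$, we have
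\[
\delta_yQ(h,g)=Q(h,\delta_yg)+Q(\delta_yh,\tau_yg).
\]
Hence $g_t=D_{\{1,\dots,n\}}f_t$ solves
\[
\partial_tg_t=Q(f_t,g_t)+\sum_{I\neq\emptyset}Q(D_If_t,\tau_ID_{I^c}f_t).
\]
By the induction hypothesis, all the measures in this equation have bounded norms $\|\cdot\|_p$ on $[t_0/2,T]$, uniformly in $y_1,\dots,y_n$. When $I\neq\emptyset$, the measure $\delta_yD_{I^c}f_t$ involves at most $n$ differences. Thus $\|\delta_y\tau_ID_{I^c}f_t\|_4\leq C|y|^\alpha$.

Lemma \ref{linear}, applied on $[t_0/2,T]$, yields $\sup_{[t_0,T]}\|\delta_yg_t\|_p\leq C|y|^{\alpha'}$ for every $\alpha'<\alpha$. This implies \eqref{ind} at rank $n+1$ with exponent $\alpha'$. As $\alpha'$ can be any number in $(0,\alpha_0)$, the induction is complete.

For $|\xi|\geq\pi$, take $y_1=\dots=y_n=\pi\xi/|\xi|^2$ in \eqref{ind}. We find $2^n|\widehat{f_t}(\xi)|\leq C_n|\xi|^{-n\alpha}$ for all $n$. Thus $f_t$ is bounded in every Sobolev space. Its moments of all orders are bounded as well, so it is bounded in $\cS$ by interpolation.
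\end{proof}

\section{Conclusion}\label{concl}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
We take the four points in order.

\step1 Existence is given by Lemma \ref{exist}. If $m_2(f_0)\leq E$, the mean velocity is bounded by $\sqrt E$. Applying Proposition \ref{moments}-(i) to the recentered solution, we get $\int_0^t\|f_s\|_{2+\gamma}ds\leq C_E(1+t)$. Point (i) then follows from Proposition \ref{stability}.

\step2 After a translation, (ii) is Proposition \ref{smooth} with $\cK=\{f_0\}$.

\step3 Haff's law follows from Proposition \ref{moments}-(i) and (iii), since $m_2\geq m_1^2$. Let $V_t$ have law $f_t$. By Proposition \ref{moments}, for all $t\geq1$, the law of $(t/2)^{1/\gamma}V_{t/2}$ belongs to
\[
\cK=\{g\in\cP_2\text{ centered}:\ m_4(g)\leq C,\ m_1(g)\geq c_{f_0}\}.
\]
This set is $\cD$-compact and contains no Dirac mass. By \eqref{scal}, the solution starting from this law coincides at time $1$ with the law of $(t/2)^{1/\gamma}V_t$. Proposition \ref{smooth} completes the proof of (iii).

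\step4 For (iv), we use a fixed point argument as in \cite{gpv,mm}. For $f_0$ centered and $s\geq0$, let $\Sigma_sf_0$ be the law of $\exp(s)V_t$, where $1+\gamma t=\exp(\gamma s)$. By \eqref{scal} and uniqueness, $(\Sigma_s)_{s\geq0}$ is a semigroup that preserves radial symmetry.

Take $p=p_0$ and $\eta_0$ as in Proposition \ref{moments}. That proposition shows that the moments $n_k(s)=m_k(\Sigma_sf_0)$ satisfy, in integrated form,
\begin{gather*}
n_2'\leq2n_2-\tfrac\lambda2n_2^{1+\gamma/2},\qquad n_p'\leq pn_p+Cn_2^{(p+\gamma)/2}-cn_p^{1+\gamma/p},\\
n_1'\geq n_1-Cn_1^{1+\eta_0}n_p^{(\gamma-\eta_0)/p}.
\end{gather*}
Choosing successively $A_2$ large, $A_p$ large and $A_1>0$ small, we see that
\[
\mathcal C=\{g\in\cP_2\text{ radial}:\ m_2(g)\leq A_2,\ m_p(g)\leq A_p,\ m_1(g)\geq A_1\}
\]
is nonempty and invariant under $(\Sigma_s)$. It is convex and weakly compact. By (i), each $\Sigma_s$ is weakly continuous on $\mathcal C$.

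By the Schauder--Tychonoff theorem, the fixed points of $\Sigma_{2^{-k}}$ in $\mathcal C$ form a nonempty compact set. These sets decrease with $k$, so they have a common element $G$. By continuity in $s$, we get $\Sigma_sG=G$ for all $s\geq0$. In other words, the solution starting from $G$ is the law of $(1+\gamma t)^{-1/\gamma}V_0$. Since $m_1(G)>0$, point (ii) shows that $G\in\cS$.
\end{proof}

\section{Appendix}

\subsection*{Matching two collisions}
The following lemma is a version of Tanaka's coupling \cite{t}.

\begin{lem}\label{simil}
Let $u,w\in\rd$ with $u\neq0$ and $u+w\neq0$. There is a linear similarity $S_w$ such that $S_wu=u+w$, $|S_w-I|\leq|w|/|u|$, and $S_wz(u,\theta,\cdot)$ has the same law as $z(u+w,\theta,\cdot)$ for all $\theta$. For a unit vector $\xi$, the map $r\mapsto S_{r\xi}$ can be chosen smooth near $0$, with $S_0=I$, $|\dot S|\leq|u|^{-1}$ and $|\ddot S|\leq|u|^{-2}$ at $r=0$.

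In particular, for all $u,\tilde u\in\rd$, the jumps $z(u,\theta,\cdot)$ and $z(\tilde u,\theta,\cdot)$ can be coupled at distance at most $\theta|u-\tilde u|$.
\end{lem}

\begin{proof}
Identify with $\mathbb C$ a plane containing $u$ and $w$. Let $S_w$ be the multiplication by $1+w/u$ on this plane, and by $|1+w/u|$ on its orthogonal complement. Then $S_w=kO$ with $k>0$ and $O$ orthogonal, and $S_wz(u,\theta,\omega)=z(u+w,\theta,O\omega)$.

For $\zeta\in\mathbb C$, the first two derivatives of $r\mapsto|1+r\zeta|$ at $0$ are $\operatorname{Re}\zeta$ and $(\operatorname{Im}\zeta)^2$. This gives the bounds on $\dot S$ and $\ddot S$. The last claim follows from $|z|\leq\theta|u|/2$, which also covers the case where $u$ or $\tilde u$ vanishes.
\end{proof}

\subsection*{Existence}
We finally construct solutions under the sole condition of finite energy.

\begin{lem}\label{exist}
For every $f_0\in\cP_2$, there is a weak solution starting from $f_0$.
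\end{lem}

\begin{proof}
We may assume that $f_0$ is centered. Replace the kernel by $(|u|\wedge n)^\gamma b(\theta)\ind_{\{\theta\geq1/n\}}$, and call $K^n$ the resulting operator. The total rate is bounded, so Picard iteration for the norm $\|\cdot\|_2$ provides a global solution $f^n_t$, made of centered probability measures. By \eqref{loss}, for $n$ large,
\begin{equation}\label{apr}
m_2(f^n_t)+\frac\lambda4\int_0^t\iint|u|^2(|u|\wedge n)^\gamma f^n_s(dv)f^n_s(dv_*)ds\leq m_2(f_0).
\end{equation}

Let $\vp\in C^2_c(\rd)$. By \eqref{taylor}, $|\Eo[\Delta\vp]|\leq C_\vp\min(1,\theta^2|u|^2)$. Hence $|K^n\vp|\leq C_\vp(|u|\wedge n)^\gamma|u|^\nu$. By \eqref{apr}, the region $\{|u|\geq R\}$ contributes at most $C_{\vp,f_0}R^{\nu-2}$ to the weak formulation, uniformly in $n$. As $\nu<2$, the functions $t\mapsto\lc f^n_t,\vp\rc$ are equicontinuous. The measures $f^n_t$ are tight by \eqref{apr}. Thus, along a subsequence, $f^n_t$ converges weakly to a centered probability measure $f_t$ for every $t$.

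The function $K\vp$ is continuous, and $K^n\vp\to K\vp$ locally uniformly. The above bound on $\{|u|\geq R\}$ allows us to pass to the limit and to obtain \eqref{wbe}. Lastly, Fatou's lemma in \eqref{apr} and Jensen's inequality give \eqref{class}.
\end{proof}

\end{document}
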